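\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}

\begin{document}

\title[Hypergrid Diagrams]{Hypergrid diagrams and $4$-dimensional Reidemeister-like moves for knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We encode a closed surface in the $4$-sphere by a hypergrid diagram, which is a set of $2n$ lattice points in a $4$-dimensional box. Every smoothly embedded closed surface has such a diagram. Two diagrams represent isotopic surfaces exactly when they are related by two kinds of commutation moves and one kind of stabilization move. No computable function bounds how large the intermediate diagrams must become.
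\end{abstract}

\maketitle

\section{Introduction}

Cromwell \cite{Cr} and Dynnikov \cite{Dy} reduced the isotopy of classical links to commutation and stabilization moves on grid diagrams. Baldridge and Lowrance \cite{BL} did the same with cube diagrams, whose markings lie in a $3$-dimensional box. In both settings a link becomes a short list of integers, and a candidate invariant can be tested on a few operations. This paper gives a theorem of that kind for knotted surfaces.

\medskip

Throughout, a \emph{surface} is a smoothly embedded closed surface in $S^4$. It carries no orientation, and it may be disconnected or non-orientable. A hypergrid diagram of size $n$ consists of $2n$ markings with integer coordinates $(w,x,y,z)$. Each value of $w$ occurs once, and each value of $x$, of $y$ and of $z$ occurs twice. The coordinate $w$ together with any two of the others determines an ordinary grid diagram, and we require these three grid diagrams to represent unlinks (Section~\ref{sec:def}).

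\medskip

There are three moves, up to permuting $x$, $y$ and $z$. A row commutation exchanges two consecutive values of $x$. A column commutation exchanges two consecutive values of $w$. A stabilization adds two markings (Section~\ref{sec:moves}). Whether a move applies is decided by comparing coordinates, and every move preserves the unlink requirement automatically.

\medskip

Our main result is the following.

\begin{Theorem}\label{main}
Every surface is represented by a hypergrid diagram. Two hypergrid diagrams represent smoothly isotopic surfaces if and only if they are related by a finite sequence of row commutations, column commutations, stabilizations and destabilizations.
\end{Theorem}

\begin{Corollary}\label{cor}
A function of hypergrid diagrams is an isotopy invariant of surfaces if and only if the three moves preserve it.
\end{Corollary}

\medskip

Two earlier constructions describe surfaces by grid-like data. Baldridge's hypercube diagrams \cite{Bal}, which were introduced as the sequel to cube diagrams, describe tori in $\BR^4$. The triple grid diagrams of Blackwell, Gay and Lambert-Cole \cite{BGL} are designed for Lagrangian surfaces in $\mathbb{CP}^2$. To our knowledge, neither comes with a theorem that classifies all surfaces up to isotopy.

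Complete sets of moves are known for other presentations. These include broken surface diagrams \cite{Ros}, marked graph diagrams \cite{Yo,Sw,KK}, the book embeddings of Kearton and Kurlin \cite{KK}, and the tri-plane diagrams of Meier and Zupan \cite{MZ}. The theorem of Meier and Zupan is the $4$-dimensional input to our proof, and a hypergrid diagram can be read as a very special tri-plane diagram. Each of its three tangles is a half grid, an object used for classical links by Luo and Wan \cite{LW}.

The work lies in staying inside this special class. A tangle in general position has corners that a half grid does not allow. We store each such corner in two extra markings. We then show that the three moves reproduce the action of the braid group on each tangle separately, and Hilden's generators \cite{Hil} reduce isotopy of tangles to three short computations.

\medskip

Define the \emph{hypergrid number} of a surface to be the least size of a diagram representing it. Only finitely many surfaces have a given hypergrid number, whereas infinitely many have bridge number four \cite{MZ}. We determine the order of the logarithm of this finite count. We also show that Theorem~\ref{main} admits no effective bound. By contrast, Dynnikov \cite{Dy} proved that a grid diagram of the unknot can be simplified without ever increasing its size.

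\begin{Theorem}\label{size}
\begin{enumerate}
\item There is a constant $c>0$ such that, for all large $n$, the number of isotopy classes of surfaces with hypergrid number at most $n$ lies between $n^{cn}$ and $(2n)^{6n}$.
\item There is no computable function $f$ such that any two diagrams of size at most $n$ representing isotopic surfaces are related by moves through diagrams of size at most $f(n)$.
\end{enumerate}
\end{Theorem}

We do not construct an analogue for surfaces of the cube homology of \cite{BL}. Whether Corollary~\ref{cor} leads to a new invariant is left open.

\medskip

Section~\ref{sec:def} defines hypergrid diagrams and proves that every surface has one. Section~\ref{sec:moves} introduces the moves and completes the proof of Theorem~\ref{main}. Section~\ref{sec:size} proves Theorem~\ref{size}.

\section{Hypergrid Diagrams}\label{sec:def}

\subsection{Definition}
Give the box $\{1,\dots,2n\}\times\{1,\dots,n\}^3$ the coordinates $(w,x,y,z)$, and call $x$, $y$ and $z$ the \emph{colors}. A \emph{flat} is the set of points of the box at which one coordinate takes a given value. We speak of $w$-flats, $x$-flats, and so on. A \emph{marking set of size $n$} is a set of $2n$ points of the box, called \emph{markings}, such that
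\begin{itemize}
\item every $w$-flat contains one marking, and
\item every $x$-flat, $y$-flat and $z$-flat contains two markings.
\end{itemize}
The two markings in an $x$-flat form an \emph{$x$-pair}, and similarly for the other colors.

A marking set determines an unoriented grid diagram $G_{xy}$. For each marking $(w,x,y,z)$, draw the vertical segment from $(w,-x)$ to $(w,y)$. Join the two endpoints at each height by a horizontal segment, and let vertical segments cross over horizontal ones. Define $G_{yz}$ and $G_{zx}$ in the same way. A \emph{hypergrid diagram} is a marking set for which all three grid diagrams represent unlinks.

\subsection{Tangles and Surfaces}
Write $S^4=(\BR^2\times\mathbb{C})\cup\{\infty\}$, and let $\Sigma$ be the $2$-sphere $(\BR^2\times\{0\})\cup\{\infty\}$. Three rays from the origin of $\mathbb{C}$ give $3$-balls $B_x,B_y,B_z$ with common boundary $\Sigma$. They cut $S^4$ into $4$-balls $X_{xy},X_{yz},X_{zx}$, where $\partial X_{xy}=B_x\cup B_y$ and so on.

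We draw a tangle in any one of the $3$-balls as a diagram in the lower half-plane, with its ends on the horizontal axis. Isotopies of tangles fix the boundary. A \emph{short arc} is a strand that joins two consecutive ends and, after an isotopy, runs next to the segment between them without crossings.

A \emph{triple} $\CT=(T_x,T_y,T_z)$ consists of tangles in $B_x,B_y,B_z$ with the same ends. It is \emph{admissible} if $T_x\cup T_y$, $T_y\cup T_z$ and $T_z\cup T_x$ are unlinks. An unlink in the boundary of a $4$-ball bounds a \emph{trivial disk system}, that is, a family of disjoint disks which can be pushed into the boundary simultaneously. This system is unique up to isotopy fixing the boundary \cite{Liv,MZ}. Filling the three unlinks of an admissible triple in this way gives a surface $F(\CT)$, well defined up to isotopy. Applying the same braid to all three tangles does not change $F(\CT)$.

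For a marking set $\Gamma$, the part of $G_{xy}$ below the axis is a tangle $T_x$ that depends only on the coordinates $w$ and $x$. The other colors give $T_y$ and $T_z$. The resulting triple $\CT(\Gamma)$ is admissible exactly when $\Gamma$ is a hypergrid diagram. In that case we say that $\Gamma$ \emph{represents} $F(\CT(\Gamma))$.

\begin{example}
The surface of a hypergrid diagram has a cell structure with $2n$ vertices, $3n$ edges, and one face for each component of each of the three unlinks. The diagram of size $1$ represents the unknotted sphere. The markings
\[
(1,1,2,1),\quad (2,1,1,2),\quad (3,2,1,1),\quad (4,2,2,2)
\]
give three unknots, so they represent a projective plane.
\end{example}

We will use two changes of a triple that preserve its surface. Both are versions of the perturbations in \cite{MZ}, but here the tangles need not be trivial.

\begin{lemma}\label{isotopies}
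Let $\CT'$ be obtained from a triple $\CT$ in one of the following ways.
\begin{enumerate}
\item Drag an interior point of $T_x$ along an arc to $\Sigma$ and cut the strand there, creating two consecutive ends. Add a short arc joining these ends to each of $T_y$ and $T_z$.
\item Suppose that $T_z$ has a short arc with ends $p,q$, and that some sphere in $\partial X_{xy}$ misses $T_x\cup T_y$ and crosses the segment $pq$ exactly once. Delete the short arc. In each of $T_x$ and $T_y$, join $p$ to $q$ by a copy of the segment pushed off $\Sigma$.
\end{enumerate}
Then $\CT$ is admissible if and only if $\CT'$ is. In that case $F(\CT)$ and $F(\CT')$ are isotopic.
\end{lemma}

\begin{proof}
In (1), the link $T_y\cup T_z$ gains a small split unknot, and the other two links change by isotopies. Push a finger of $F(\CT)$ along the given arc and slightly past $\Sigma$ into $X_{yz}$. The tip of the finger is a small trivial disk in $X_{yz}$. The disk systems in the other two $4$-balls change by isotopies of those balls. The result is therefore $F(\CT')$.

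In (2), the two links containing $T_z$ change by isotopies. The sphere splits $T_x\cup T_y$ into two parts, and $T'_x\cup T'_y$ is a connected sum of these parts. It is an unlink if and only if both parts are. Choose the disks in $X_{xy}$ to miss a trivial $3$-ball bounded by the sphere. Push $F(\CT)$ across the half-disk between the short arc and $pq$, and slightly into $X_{xy}$. There the two trivial disk systems are replaced by their boundary sum, which is trivial. The other two systems again change by isotopies of their balls.
\end{proof}

\subsection{Existence}
A \emph{row} is a two-element subset of $\BR$. A \emph{word} is a finite sequence of rows in which no point occurs more than twice. Points that occur once are \emph{ends}, and points that occur twice are \emph{bends}. Words that differ by an increasing homeomorphism of $\BR$ are identified. A word without bends is a \emph{half grid}.

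A word $W$ defines a tangle $T(W)$ as follows. Draw its $k$th row as a horizontal segment at height $-k$. At each bend, connect the two rows by a vertical segment. At each end, draw a vertical segment from its row up to the axis. Vertical segments cross over horizontal ones. Every tangle arises from a word: rotate the crossings of a diagram so that the upper strands are vertical, and approximate the rest by generic staircases.

A marking set is the same thing as three half grids with the same ends. More generally, let $W_x,W_y,W_z$ be words with the same ends and with pairwise disjoint sets of bends. To \emph{resolve} a bend $t$ of $W_x$, replace it by two consecutive points $t',t''$, one in each of the rows that contained $t$. Then insert the row $\{t',t''\}$ anywhere in $W_y$ and anywhere in $W_z$. Bends of the other colors are treated symmetrically. Resolving all the bends produces a marking set, which we call a \emph{resolution} of $(W_x,W_y,W_z)$.

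\begin{proposition}\label{existence}
If $\CT=(T(W_x),T(W_y),T(W_z))$ is admissible, then every resolution of $(W_x,W_y,W_z)$ is a hypergrid diagram representing $F(\CT)$. Consequently every surface has a hypergrid diagram.
\end{proposition}

\begin{proof}
A row joining two consecutive points that are both ends gives a short arc, whatever its place in the word. Resolving a bend is therefore the operation of Lemma~\ref{isotopies}(1), along an arc that runs vertically to the axis above all other strands. This proves the first claim. The second follows because every surface is $F(\CT)$ for some admissible triple \cite{MZ}.
\end{proof}

\section{Invariant Moves}\label{sec:moves}

We begin with moves on a single word and then pass to hypergrid diagrams.

\subsection{Invariant Word Moves}
Two rows \emph{interleave} if their four points are distinct and alternate along $\BR$. Two words are \emph{equivalent} if they are related by the following moves and their inverses.
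\begin{enumerate}
\item[(a)] Exchange two consecutive rows that do not interleave.
\item[(b)] Split a row $\{u,v\}$ into consecutive rows $\{u,t\},\{t,v\}$, where $t$ is a new point.
\end{enumerate}
Neither move changes the isotopy class of the tangle. We call the inverse of (b) \emph{merging}.

\begin{lemma}\label{bendpass}
Let $t$ be a bend of a word and let $d$ be a point next to $t$. If no row containing $d$ lies strictly between the two rows containing $t$, then moving $t$ past $d$ gives an equivalent word.
\end{lemma}

\begin{proof}
Let the rows containing $t$ be $\{u,t\}$ and $\{t,v\}$, in this order. Choose a new point $t_1$ just beyond $d$, and split the first row into $\{u,t_1\},\{t_1,t\}$. A row can interleave with $\{t_1,t\}$ only if it contains $d$. So $\{t_1,t\}$ can be moved down to $\{t,v\}$ and merged with it.
\end{proof}

If $p$ is an end of $W$ and $p'$ is a new point, the \emph{jump} from $p$ to $p'$ places the row $\{p',p\}$ at the front of $W$. It turns $p$ into a bend and makes $p'$ an end. Jumps have the following properties.
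\begin{enumerate}
\item[(J1)] Up to equivalence, the result depends only on the position of $p'$ among the other ends. Indeed, $p'$ lies in the first row, so any bend can be moved past it by Lemma~\ref{bendpass}.
\item[(J2)] A jump that passes no other end gives a word equivalent to $W$. By (J1) we may take $p'$ next to $p$. The new row then interleaves with nothing, so it can be moved down and merged with the old row of $p$.
\item[(J3)] Two successive jumps of the same strand are equivalent to a single jump, by merging.
\end{enumerate}
Moves (a) and (b) on $W$ can still be performed after a jump. Hence jumps are defined on equivalence classes.

For words with $2n$ ends, let $\sigma_i$ be the jump of the $i$th end to the right, past the next end only. On tangles it adds one crossing next to the axis, and so acts as a standard braid generator.

\begin{lemma}\label{action}
The operations $\sigma_1,\dots,\sigma_{2n-1}$ define an action of the braid group on $2n$ strands on the equivalence classes of words with $2n$ ends. The inverse of $\sigma_i$ is the jump of the $(i+1)$st end to the left past the $i$th.
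\end{lemma}

\begin{proof}
The claim about inverses follows from (J2) and (J3). If $|i-j|\ge 2$, the rows added by $\sigma_i$ and $\sigma_j$ can be chosen to span disjoint intervals, so they can be exchanged.

Now let $p<q<r$ be the ends in positions $i,i+1,i+2$. Choose points $r<q'<p'$ before the next end. By (J3), the operation $\sigma_i\sigma_{i+1}\sigma_i$ is the jump from $p$ to $p'$ followed by the jump from $q$ to $q'$. The operation $\sigma_{i+1}\sigma_i\sigma_{i+1}$ consists of the same jumps in the other order. The two rows are nested, so (a) applies.
\end{proof}

\begin{lemma}\label{swap}
Let $p<q$ be the $i$th and $(i+1)$st ends of $W$, with no bend between them. Let $W'$ be obtained by exchanging $p$ and $q$. If the row of $p$ precedes or equals the row of $q$, then $W'$ is equivalent to $\sigma_iW$. If it follows or equals the row of $q$, then $W'$ is equivalent to $\sigma_i^{-1}W$.
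\end{lemma}

\begin{proof}
In the first case, jump from $p$ to a point $p'$ just to the right of $q$. The row $\{p',p\}$ can interleave only with the row of $q$. It can therefore be moved down to the old row of $p$ and merged with it, which gives $W'$. The second case is symmetric.
\end{proof}

Let $E$ be the half grid $\{1,2\},\{3,4\},\dots,\{2n-1,2n\}$. A tangle is \emph{trivial} if it is obtained from $T(E)$ by applying a braid. Call a word \emph{plain} if its class lies in the orbit of $E$. Thus every trivial tangle comes from a plain word. Jumps take plain words to plain words, by (J2) and (J3). Every half grid is plain, by Lemma~\ref{swap}.

\begin{proposition}\label{plain}
Two plain words with isotopic tangles are equivalent.
\end{proposition}

\begin{proof}
By a theorem of Hilden \cite{Hil}, in the form given by Birman \cite{Bir}, the braids that preserve the isotopy class of $T(E)$ form the subgroup generated by
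\[
\sigma_1,\qquad \sigma_2\sigma_1^2\sigma_2,\qquad
\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}\quad(1\le i<n).
\]
(For $n=1$ only $\sigma_1$ occurs.) It suffices to show that these braids fix the class of $E$. For $\sigma_1$ this is Lemma~\ref{swap}.

For the others, let $A$ and $B$ be the two rows involved, with $A$ earlier. Record a half grid by listing the row of each of their four points from left to right. By Lemma~\ref{swap}, the last generator acts by
\[
AABB\to ABAB\to ABBA\to BABA\to BBAA .
\]
Exchanging the two rows returns us to $E$. The first two letters of $\sigma_2\sigma_1^2\sigma_2$ act by $AABB\to ABAB\to BAAB$. The rows are now nested, so we may exchange them and make $B$ the earlier one. The remaining two letters then act by $BAAB\to ABAB\to AABB$, and one more exchange gives $E$.
\end{proof}

\subsection{Invariant Hypergrid Moves}
The following moves are defined on all marking sets.

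\begin{enumerate}
\item {\bf Row commutation.} Exchange two adjacent flats of the same color, provided that the $w$-coordinates of their pairs do not interleave.

\item {\bf Column commutation.} Exchange two adjacent $w$-flats, provided that their markings can be named $p$ and $q$ so that
\[
x(p)\le x(q),\qquad y(p)\le y(q),\qquad z(p)\le z(q).
\]

\item {\bf Stabilization.} We describe the inverse move, \emph{destabilization}. Let $p,q$ be a $z$-pair whose $w$-, $x$- and $y$-coordinates each differ by one. Suppose that some set $I$ of markings with consecutive $w$-coordinates contains exactly one of $p,q$, and is both a union of $x$-pairs and a union of $y$-pairs. Delete $p$ and $q$, together with their $w$-flats and their $z$-flat. Merge their two $x$-flats into one, and merge their two $y$-flats into one. The colors may be permuted in this move.
\end{enumerate}

We write $\Gamma\sim\Gamma'$ when two marking sets are related by these moves and their inverses.

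\begin{proposition}\label{sound}
If $\Gamma$ is a hypergrid diagram and $\Gamma\sim\Gamma'$, then $\Gamma'$ is a hypergrid diagram representing an isotopic surface.
\end{proposition}

\begin{proof}
A row commutation changes one tangle by an isotopy. By Lemma~\ref{swap}, a column commutation applies the same braid $\sigma_i^{\pm1}$ to all three tangles.

In a destabilization, $p$ and $q$ are the ends of a short arc of $T_z$. An $x$-pair in $I$ does not interleave with any $x$-pair outside $I$. So the rows of $I$ can be moved to the front of the half grid, and the same holds for $y$. A circle in $\Sigma$ around the points of $I$ therefore bounds disks in $B_x$ and $B_y$ that miss the tangles. Their union is a sphere crossing the segment $pq$ once. Merging the $x$-flats has the same effect on $T_x$ as joining $p$ to $q$, and likewise for $y$. Hence Lemma~\ref{isotopies}(2) applies.
\end{proof}

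\subsection{Equivalent Hypergrid Diagrams}
We first show that the moves on a single word can be carried out in a resolution. Call two markings an \emph{$x$-twin} if their $w$-coordinates are consecutive and they form both a $y$-pair and a $z$-pair. Resolving a bend of $W_x$ creates an $x$-twin.

\begin{lemma}\label{twins}
Let $t',t''$ be an $x$-twin. Each of the following can be done by commutations.
\begin{enumerate}
\item Move the $y$-flat or the $z$-flat of the twin to any position.
\item Exchange the $w$-coordinates of $t'$ and $t''$.
\item Move the twin past a marking $d$ that is next to it in the $w$-direction, provided that $x(d)$ is not strictly between $x(t')$ and $x(t'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $\{t',t''\}$ interleaves with no other pair, which gives (1). Its markings agree in two of the three colors, which gives (2).

For (3), suppose that $x(d)$ is at least as large as $x(t')$ and $x(t'')$. Move the $y$-flat and the $z$-flat of the twin to the first position. Then $d$ is at least as large as $t'$ and $t''$ in every color, so two column commutations move it across the twin. Use (1) to return the two flats to their places. If $x(d)$ is at most $x(t')$ and $x(t'')$, use the last position instead.
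\end{proof}

\begin{lemma}[Resolution Lemma]\label{resolution}
Up to $\sim$, a resolution of $(W_x,W_y,W_z)$ depends only on the equivalence classes of the three words.
\end{lemma}

\begin{proof}
For fixed words, a resolution involves three kinds of choices. The positions of the inserted rows do not matter, by Lemma~\ref{twins}(1). The order of the two points replacing a bend does not matter, by Lemma~\ref{twins}(2). The last choice is the relative order of bends of different colors that are not separated by an end. To move an $x$-twin past a $y$-twin, first move the $x$-flat of the $y$-twin to the last position, and then apply Lemma~\ref{twins}(3) twice.

By symmetry, it remains to treat moves (a) and (b) on $W_x$. For (a), move away any inserted rows that lie between the two rows in question. If the two rows have no common point, their resolutions do not interleave. If they share a bend, then exchanging the points of its twin changes whether the resolved rows interleave, so we can arrange that they do not. In both cases (a) becomes a row commutation.

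For (b), let $u,v$ be the markings of the row to be split. Insert new markings $t',t''$, in this order, immediately to the right of $u$. Replace the $x$-pair $\{u,v\}$ by the pairs $\{u,t'\}$ and $\{t'',v\}$, in consecutive flats. Put $\{t',t''\}$ in a new $y$-flat next to that of $u$, and in a new $z$-flat next to that of $u$.

This is a stabilization. Indeed, we may destabilize at the $x$-pair $u,t'$ with $I=\{t',t''\}$, and doing so recovers the old marking set with $t''$ in the role of $u$. The new $x$-twin has consecutive $x$-coordinates. By Lemma~\ref{twins}(3) it can be moved past every marking, and in particular to the position of the new bend.
\end{proof}

Let $\CT$ be an admissible triple of trivial tangles. Choose a plain word for each tangle, and let $\Phi(\CT)$ be the $\sim$-class of a resolution of these words. By Proposition~\ref{plain} and the Resolution Lemma, $\Phi(\CT)$ depends only on the isotopy classes of the three tangles. Half grids are plain and have no bends. So for every hypergrid diagram $\Gamma$,
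\begin{equation}\label{self}
\Gamma\in\Phi(\CT(\Gamma)).
\end{equation}
To show that $\Phi(\CT)$ depends only on the surface, we use the uniqueness theorem for bridge trisections.

\begin{theorem}[Meier--Zupan \cite{MZ}]\label{MZ}
Two admissible triples of trivial tangles with isotopic surfaces are related by isotopies of the individual tangles, applications of one braid to all three tangles, and elementary perturbations and their inverses.
\end{theorem}

Elementary perturbations are called elementary stabilizations in \cite{MZ}. We need the following description of them. A \emph{shadow} of a trivial tangle is a system of disjoint arcs in $\Sigma$ onto which the tangle can be pushed. In the perturbed triple, after permuting the colors, $T_x$ and $T_y$ have shadows whose union is a family of disjoint simple closed curves. One strand of $T_z$ has a shadow arc $s$ that joins two of these curves and otherwise misses them all. The unperturbed triple is recovered by deleting this strand and, in each of $T_x$ and $T_y$, joining the ends of $s$ by a copy of $s$ pushed off $\Sigma$.

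\begin{lemma}\label{braids}
Applying the same braid to all three tangles of $\CT$ does not change $\Phi(\CT)$.
\end{lemma}

\begin{proof}
It suffices to treat $\sigma_i$. Take plain words for the tangles. Between the $i$th and $(i+1)$st ends, choose new points $p<q$ with no bend of any color between them. In each word, first jump from the $(i+1)$st end to $q$, and then jump from the $i$th end to $p$. By (J2) the classes of the words are unchanged.

The row of $p$ now precedes the row of $q$ in all three words. So exchanging $p$ and $q$ in a resolution is a column commutation. By Lemma~\ref{swap}, the result is a resolution of words equivalent to $\sigma_iW_x$, $\sigma_iW_y$ and $\sigma_iW_z$.
\end{proof}

\begin{lemma}\label{perturb}
If $\CT$ is an elementary perturbation of $\CT'$, then $\Phi(\CT)=\Phi(\CT')$.
\end{lemma}

\begin{proof}
Take shadows and an arc $s$ as above. Each of the closed curves bounds a disk that misses the interior of $s$. If such a disk contains other curves, slide one arc of its boundary across a slightly smaller disk containing them. This changes a shadow but not its tangle. After finitely many slides the disks are disjoint.

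There is then an orientation-preserving homeomorphism of $\Sigma$ that takes the disks to disks in the upper half of $\BR^2$, with their marked points in consecutive blocks on the axis. We can choose it to take $s$ to the segment from the last point $p$ of one block to the first point $q$ of the next. This homeomorphism is induced by a braid. By Lemma~\ref{braids}, applied to both triples, we may therefore assume the following:
\begin{itemize}
\item $T_x$ and $T_y$ have crossingless diagrams, and no strand of either has ends on both sides of the gap between $p$ and $q$;
\item $T_z$ is obtained from $T'_z$ by adding a short arc with ends $p,q$.
\end{itemize}

Represent $T_x$ and $T_y$ by half grids $W_x$ and $W_y$ in which no two rows interleave. The rows may be put in any order, so we make the rows of $p$ and $q$ consecutive in each. Deleting $p,q$ and merging these rows gives half grids $W'_x$ and $W'_y$ for $T'_x$ and $T'_y$. All four half grids are plain.

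Represent $T'_z$ by a word $W'_z$ obtained from a half grid by jumps. Insert $p,q$ as consecutive new points in the appropriate position among its ends, and add $\{p,q\}$ as the last row. The resulting word $W_z$ represents $T_z$. It is also obtained from a half grid by jumps, so both $W_z$ and $W'_z$ are plain.

In a resolution of $(W_x,W_y,W_z)$, put all the inserted rows last. Let $I$ consist of $p$ and all markings to its left. Then $I$ is a union of $x$-pairs and a union of $y$-pairs, so we may destabilize at the $z$-pair $p,q$. The result is a resolution of $(W'_x,W'_y,W'_z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{existence} gives existence, and Proposition~\ref{sound} shows that the moves preserve the surface. Suppose that $\Gamma$ and $\Gamma'$ represent isotopic surfaces. The tangles of $\CT(\Gamma)$ and $\CT(\Gamma')$ are trivial, since half grids are plain. By Theorem~\ref{MZ} and Lemmas~\ref{braids} and~\ref{perturb}, we have $\Phi(\CT(\Gamma))=\Phi(\CT(\Gamma'))$. Now \eqref{self} gives $\Gamma\sim\Gamma'$.
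\end{proof}

Corollary~\ref{cor} follows at once.

\section{The Hypergrid Number}\label{sec:size}

Both parts of Theorem~\ref{size} use surfaces built by attaching $1$-handles, so we first explain how to obtain their diagrams.

A marked graph diagram \cite{Yo} records a cross-section of a surface that contains all of its saddles, with the minima below and the maxima above. Its lower and upper resolutions are unlinks. Draw such a diagram in the lower half-plane. Drag each vertex vertically to the axis, above all other strands, and remove a small neighborhood of it. This leaves a tangle $T_x$ with four consecutive ends for each vertex. Let $T_y$ and $T_z$ be the crossingless tangles that join these ends according to the lower and upper resolutions.

This triple is admissible and defines the given surface, as in \cite{MZ}: the balls $X_{xy}$, $X_{yz}$ and $X_{zx}$ contain the minima, the saddles and the maxima. Proposition~\ref{existence} therefore gives an algorithm that converts a marked graph diagram into a hypergrid diagram. Suppose that the marked graph diagram is drawn with $k$ horizontal and vertical segments, with the vertical segment on top at every crossing. Then the three words have $O(k)$ rows, and the hypergrid diagram has size $O(k)$, however many crossings there are.

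A $1$-handle whose core lies in the cross-section appears in a marked graph diagram as a thin band along the core. The band carries two vertices, one cutting it in each resolution.

\begin{proof}[Proof of Theorem~\ref{size}(1)]
There are $(2n)!/2^n$ half grids with $2n$ ends. Every smaller diagram can be stabilized to size $n$, as in the proof of the Resolution Lemma. The number of surfaces is therefore at most $((2n)!/2^n)^3\le(2n)^{6n}$.

For the lower bound, let $\Lambda$ be a simple graph with vertices $1,\dots,m$ and with $2m$ edges. Start with an unlink of $m$ spheres, with meridians $g_1,\dots,g_m$. For each edge $\{i,j\}$ with $i<j$, attach an orientable $1$-handle to the $i$th sphere along a loop representing $g_j^{\pm1}$. This adds the relation $g_ig_j=g_jg_i$. So the complement of the resulting surface has the right-angled Artin group of $\Lambda$ as its fundamental group.

Draw the cross-sections of the spheres as small squares along a diagonal. The band for $\{i,j\}$ can be drawn with a bounded number of corners so that it avoids all other squares. It enters the $j$th square horizontally, passing under one side, and leaves vertically, passing over another. Crossings between bands do not affect the group. Hence the hypergrid number is $O(m)$.

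By a theorem of Droms \cite{Dr}, the group determines $\Lambda$ up to isomorphism. The number of isomorphism classes of such graphs is at least
\[
\frac1{m!}\binom{m(m-1)/2}{2m}\ \ge\ \frac1{m^m}\Bigl(\frac{m-1}{4}\Bigr)^{2m}.
\]
Taking $m$ proportional to $n$ proves the lower bound.
\end{proof}

The proof of the second part adapts the method that Gonz\'alez-Acu\~na, Gordon and Simon \cite{GGS} used for higher-dimensional knots.

\begin{proof}[Proof of Theorem~\ref{size}(2)]
Some $3$-knot group $G$ has unsolvable word problem \cite{GGS}. Every $3$-knot group is the group of a connected orientable surface in $S^4$ \cite{Sim,GGS}. Fix such a surface $F$ with group $G$, together with a marked graph diagram of it and the meridians of that diagram as generators.

Let $U$ be an unknotted sphere in a small ball disjoint from $F$, with meridian $t$. For a word $u$ in the generators of $G$, form $F_u$ from $F\cup U$ by attaching an orientable $1$-handle to $U$ along a loop representing $u$. A hypergrid diagram $\Gamma_u$ of $F_u$ can be computed from $u$.

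Orientable $1$-handles with homotopic cores give isotopic surfaces \cite{Boy}. So if $u=1$ in $G$, then $F_u$ is isotopic to $F_1$.

In general, the group of $F_u$ is $\langle G,t\mid tu=ut\rangle$, which retracts onto $G$ by sending $t$ to $1$. The peripheral subgroup of the new torus is generated by $t$ and $u$. The retraction shows that it equals $\langle t\rangle$ exactly when $u=1$ in $G$. Since $G$ embeds, whether the peripheral subgroup of $F$ is generated by a meridian does not depend on $u$. Thus, if $u\ne1$, the surfaces $F_u$ and $F_1$ have different numbers of components whose peripheral subgroup is generated by a meridian. They are then not isotopic.

By Theorem~\ref{main}, $\Gamma_u\sim\Gamma_1$ if and only if $u=1$ in $G$. There are only finitely many marking sets of each size, and the moves between them can be listed. A computable bound $f$ would let us decide whether $\Gamma_u\sim\Gamma_1$ by a finite enumeration. This would solve the word problem in $G$, a contradiction.
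\end{proof}

\end{document}
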